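\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\var}{\operatorname{var}}
\newcommand{\cov}{\operatorname{cov}}
\def\EE{\mathbb E}\def\PP{\mathbb P}\def\QQ{\mathbb Q}\def\MM{\mathbb M}
\def\RR{\mathbb R}\def\Sp{\mathbb S}
\def\cH{\mathcal H}\def\cE{\mathcal E}\def\cD{\mathcal D}
\def\la{\lambda}\def\al{\alpha}\def\ep{\varepsilon}
\def\sk{\mathsf k}\def\sA{\mathsf A}

\begin{document}
\title{\bfseries Face numbers and volume tails of large Poisson cells:\\ limit theorems in Kendall's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The typical Poisson--Voronoi cell and the zero cell of an isotropic Poisson hyperplane mosaic in dimension $d\ge3$ are studied under the condition that their volume is large. Expectation asymptotics, variance asymptotics and a joint central limit theorem are proved for the numbers of faces of all dimensions. The logarithmic tail of the volume is determined up to second order. In a natural normalization, all constants are the same for both models. The conditioned hyperplanes do not form a Poisson process. Their dependence is handled by a Brascamp--Lieb inequality and by writing the relevant law as a mixture of rapidly mixing Markov fields.

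\medskip\noindent
{\bf Keywords.} Central limit theorem, Kendall's problem, Poisson hyperplanes, Poisson--Voronoi mosaics, random polytopes, variance asymptotics, zero cells.\\
{\bf MSC.} Primary 60D05, 60F05; Secondary 52A22, 60F10, 60K35.
\end{abstract}

\section{Introduction}

D.G.\ Kendall conjectured in the 1940s that the zero cell of an isotropic Poisson line mosaic is almost circular if its area is large. Kovalenko \cite{Ko} proved this. Hug, Reitzner and Schneider \cite{HRS1,HRS2} treated higher dimensions and Poisson--Voronoi cells, and Hug and Schneider \cite{HS} developed a general theory. It identifies the limit shape of a large cell and the leading term in the logarithmic tail of its volume. It does not say how many faces such a cell has, or how their number fluctuates.

These questions have been answered for cells with large \emph{inradius}. Calka and Schreiber \cite{CS} related such cells to convex hulls of Poisson points in a ball. For the latter, variance asymptotics and central limit theorems are available \cite{CSY}. Grote and Th\"ale \cite[Section 4]{GT} used the same relation to obtain concentration inequalities and moderate deviations for the face numbers. All of this rests on the fact that a large inradius merely excludes hyperplanes from a ball, so that the remaining ones are still Poisson. Under Kendall's condition of large \emph{volume}, the hyperplanes interact. The interaction is not weak, and it couples all parts of the boundary.

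\medskip

In this paper we prove limit theorems under the volume condition. We first state them for the typical cell $Z^{\rm PV}$ of the Voronoi mosaic of a stationary Poisson process of unit intensity in $\RR^d$. Write $f_j$ for the number of $j$-dimensional faces, $V_d$ for volume and $\kappa_d$ for the volume of the unit ball, and put $N_v:=(2^dv/\kappa_d)^{(d-1)/(d+1)}$.

\begin{theorem}\label{thm:A}
Let $d\ge3$ and $0\le j\le d-1$. There are constants $m_j,v_{jj}\in(0,\infty)$ such that, conditionally on $V_d(Z^{\rm PV})\ge v$ and as $v\to\infty$,
\[
\EE f_j(Z^{\rm PV})\sim m_jN_v,\qquad \var f_j(Z^{\rm PV})\sim v_{jj}N_v,\qquad
\frac{f_j(Z^{\rm PV})-\EE f_j(Z^{\rm PV})}{\sqrt{\var f_j(Z^{\rm PV})}}\ \xrightarrow{\ d\ }\ \mathcal N(0,1).
\]
\end{theorem}

\begin{theorem}\label{thm:B}
Let $d\ge3$. The function $v\mapsto\log\PP(V_d(Z^{\rm PV})\ge v)$ is concave, and there is a constant $b_d\in(0,\infty)$ such that
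\[
\log\PP\big(V_d(Z^{\rm PV})\ge v\big)=-2^dv+(b_d+o(1))N_v,\qquad v\to\infty .
\]
\end{theorem}

Section \ref{sec:main} contains versions for a family of zero cells that includes Kendall's original model. They also describe the joint law and the spatial profile of the face numbers.

We know of no earlier result like Theorem \ref{thm:A} for cells of large volume. The term $-2^dv$ in Theorem \ref{thm:B} is known from \cite{HS}. The closest second-order result is due to Bonnet, Calka and Reitzner \cite{BCR}. For the mean width of the typical cell of a hyperplane mosaic, they bound the correction term from both sides, with the exponent $\frac{d-1}{d+1}$ and two different constants. In the plane, Hilhorst and Calka \cite{HC} studied cells with many sides. A related second-order problem for the planar Widom--Rowlinson droplet is investigated in \cite{HJKP}.

\medskip

The proof has three main ingredients. First, once the normals of very many hyperplanes are fixed, the volume condition is a convex constraint, and these normals carry almost no information about the cell. This makes the Brascamp--Lieb inequality \cite{BL} available, much as for gradient interface models \cite{NS}. Second, we observe the boundary of the cell through strong Gaussian noise, a device known from \cite{El,BB}. Given the observation, the hyperplanes form an exponentially mixing Markov field. Third, the observation carries almost no information about the face numbers. The reason is that a slowly varying displacement of the hyperplanes is locally close to a homothety, which does not change the combinatorial structure. Displacements of this kind go back to Mermin and Wagner, and are used for Coulomb gases in \cite{LS}.

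Section \ref{sec:frame} describes the framework. The general results are stated in Section \ref{sec:main}, applied to typical cells in Section \ref{sec:appl} and proved in Section \ref{sec:proofs}.

\section{Framework and background}\label{sec:frame}

\subsection{Basic notions and notation}

\paragraph{Notation.}
Fix $d\ge3$ and $\al\ge1$. Let $\sigma$ be the surface measure on the unit sphere $S^{d-1}$, with total mass $\omega=d\kappa_d$. All estimates are meant for large values of a parameter $\la$. The letters $c,C$ denote positive constants independent of $\la$, and $K$ denotes a quantity of the form $C(\log\la)^C$. All three may change from line to line. A quantity is \emph{negligible} if it is $O(\la^{-p})$ for every $p$.

\paragraph{Gibbs laws.}
The Gibbs law with energy $\cH$ has density proportional to $e^{-\cH}$ with respect to a Poisson process with a given intensity measure $\pi$. Suppose that adding a point never lowers $\cH$. Then the Mecke equation gives, for $F\ge0$ and $\eta$ with this law,
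\begin{equation}\label{eq:mecke}
\EE\sum_{z_1,\dots,z_k\in\eta\ \rm distinct}F(z_1,\dots,z_k,\eta\setminus\{z_1,\dots,z_k\})\le\int\EE F(z_1,\dots,z_k,\eta)\,d\pi^k .
\end{equation}

\paragraph{The Brascamp--Lieb inequality.}
Let $\cH$ be a convex function with Lipschitz gradient on a cube, and let $F$ be Lipschitz. Under the density proportional to $e^{-\cH}$,
\begin{equation}\label{eq:BL}
\var F\le\EE\sup_a\big(2\partial_aF-D^2\cH(a,a)\big).
\end{equation}
This is \cite[Theorem 4.1]{BL}. The stated regularity suffices by mollification, because the supremum is convex in $(\nabla F,D^2\cH)$. If $|\partial_aF|^2\le\Xi\,D^2\cH(a,a)$ for all $a$, then \eqref{eq:BL} gives $\var F\le\EE\,\Xi$.

\subsection{Zero cells}

Let $\eta$ be a Poisson process on $S^{d-1}\times(0,\infty)$ with intensity measure $\sigma(du)\,d\tau$, and let
\[
Z:=\bigcap_{(u,\tau)\in\eta}\{X\in\RR^d:u\cdot X\le(\al\tau)^{1/\al}\}.
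\]
This is almost surely a simple polytope, the zero cell with distance exponent $\al$. Denote its support function by $h_Z$ and its radial function by $\rho_Z$, and put
\[
n:=f_{d-1}(Z),\qquad \Phi:=\frac1\al\int h_Z^\al\,d\sigma,\qquad W=W(Z):=\frac\omega\al\Big(\frac{V_d(Z)}{\kappa_d}\Big)^{\al/d}.
\]
The inequalities of Urysohn and Jensen give $\Phi\ge W$. We use the parameters
\[
R:=\la^{1/\al},\qquad w:=\omega\la/\al,\qquad L:=\la^{1/(d+1)},\qquad N:=L^{d-1}=\la/L^2 .
\]
Let $\PP_\la$ be the law conditioned on $\{V_d(Z)\ge\kappa_dR^d\}=\{W\ge w\}$, and let $I(w):=-\log\PP(W\ge w)$.

A \emph{shape event} is an event concerning $Z$ that is invariant under dilations, and also under translations if $\al=1$. Let $\vartheta$ be the Hausdorff distance from the unit ball of the dilate of $Z$ with volume $\kappa_d$; if $\al=1$, its centroid is first moved to the origin. By \cite[Theorems 1 and 2]{HS}, for each $\delta>0$,
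\begin{equation}\label{eq:HS}
\PP_\la(\vartheta\ge\delta)\le C_\delta e^{-c_\delta\la},\qquad \lim_{w\to\infty}I(w)/w=1 .
\end{equation}

Multiplying the intensity by $k>0$ turns $Z$ into $k^{-1/\al}Z$. By the Mecke equation,
\begin{equation}\label{eq:scale}
\text{the law of }k^{-1/\al}Z\text{ has density }k^ne^{-(k-1)\Phi}\text{ with respect to the law of }Z;
\end{equation}
compare the complementary theorem in \cite{BCR}. If $Z$ contains a point of norm $t$, then one of finitely many fixed caps contains no normal of a hyperplane at distance less than $t/2$. Hence $\Phi$ has an exponential moment. By \eqref{eq:scale} and the Cauchy--Schwarz inequality, so has $n$. Consequently
\begin{equation}\label{eq:crude}
\PP_\la(n+\Phi\ge x)\le Ce^{-cx}\qquad\text{for }x\ge C\la .
\end{equation}
Differentiating $\PP(W\ge kw)=\EE[1\{W\ge w\}k^ne^{-(k-1)\Phi}]$ at $k=1$ gives
\begin{equation}\label{eq:Iprime}
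wI'(w)=\EE_\la(\Phi-n).
\end{equation}

\subsection{The rescaled picture}\label{sec:resc}

We use a version of the parabolic scaling of \cite{CSY}. Let $\Sp$ be the sphere of radius $L$, with area element $dx$, geodesic distance $|x-x'|$, balls $B(x,r)$ and Laplacian $\Delta$. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Sp)$. Let $\Pi_k$ be the projection onto the spherical harmonics of degree $k$. Put $\Pi:=\Pi_0$ if $\al>1$ and $\Pi:=\Pi_0+\Pi_1$ if $\al=1$.

A hyperplane $(u_i,\tau_i)$, at distance $t_i=(\al\tau_i)^{1/\al}$ from the origin, is represented by a \emph{particle} with position $x_i=Lu_i$ and height $h_i=L^2\log(t_i/R)$. The particles have intensity $e^{\al h/L^2}dx\,dh$, and
\[
\phi_Z(x):=L^2\log\frac{\rho_Z(x/L)}R=\min_ip_i(x),\qquad p_i(x):=h_i-L^2\log\cos\frac{|x-x_i|}L .
\]
Here $p_i=\infty$ outside the open hemisphere around $x_i$. To a function $\phi$ we associate
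\[
\varrho:=e^{d\phi/L^2},\qquad U:=\frac{L^2}d(\varrho-1).
\]
For $\phi=\phi_Z$ we write $U_Z$, and we have $\int U_Z=\frac{\omega\la}d((W/w)^{d/\al}-1)$.

For fixed positions, functionals are regarded as functions of $(\tau_i)$. \emph{Convexity and the second differential $D^2$ always refer to these coordinates.} A tangent vector $a$ is described by the velocities $a_i$ of the heights, so that $\dot\tau_i=\al\tau_ia_i/L^2$.

Near the north pole $o\in\Sp$ we also use \emph{flat coordinates}. Write a direction in the upper hemisphere as $u=(z,L)/\sqrt{L^2+|z|^2}$, and write a point of $\RR^d$ as $R(\xi/L,\,1+(s-|\xi|^2/2)/L^2)$, where $z,\xi\in\RR^{d-1}$. The half-space of a particle is then exactly
\begin{equation}\label{eq:flat}
\{s\le h^\flat+|\xi-z|^2/2\},\qquad h^\flat:=L\sqrt{L^2+|z|^2}\,e^{h/L^2}-L^2-|z|^2/2 .
\end{equation}
Suppose that $|z|,|\xi|,|h|=O(M)$, where $M$ is a small power of $\la$. Then $h^\flat$ and $h$, the paraboloid in \eqref{eq:flat} and $p_i$, and the intensity of $(z,h^\flat)$ and $1$ all agree up to $O(M^C/L^2)$.

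\section{Main results for zero cells}\label{sec:main}

Every $j$-face of $Z$ lies in $d-j$ facets. For $g:S^{d-1}\to\RR$, give each $j$-face the average of $g$ over the outer normals of these facets, and let $f_j(Z;g)$ be the sum of these weights. Thus $f_j(Z;1)=f_j(Z)$.

\begin{theorem}\label{thm:faces}
There are numbers $m_0,\dots,m_{d-1}\in(0,\infty)$ and a covariance matrix $(v_{jk})$ with positive diagonal, depending on $d$ but not on $\al$, with the following property. For every Lipschitz function $g$, as $\la\to\infty$,
\[
\frac{\EE_\la f_j(Z;g)}N\to\frac{m_j}\omega\int g\,d\sigma,\qquad
\frac{\cov_\la(f_j(Z;g),f_k(Z;g))}N\to\frac{v_{jk}}\omega\int g^2\,d\sigma .
\]
Under $\PP_\la$, the vector $N^{-1/2}(f_j(Z;g)-\EE_\la f_j(Z;g))_{0\le j<d}$ converges in distribution to the centred Gaussian vector with these covariances.
\end{theorem}

\begin{theorem}\label{thm:tail}
The function $I$ is convex. There is $b_d\in(0,\infty)$, not depending on $\al$, such that
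\[
I(w)=w-(b_d+o(1))N,\qquad I'(w)=1-\Big(\frac{d-1}{d+1}\,b_d+o(1)\Big)\frac Nw .
\]
\end{theorem}

\begin{remark}
The constants are obtained as limits and are not computed. The planar case is not covered, because Proposition \ref{prop:slab} uses $d\ge3$. We also do not obtain the moderate deviation principles that \cite{GT} provides under the inradius condition.
\end{remark}

\section{Applications to typical cells}\label{sec:appl}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
For $\al=d$, the points $(d\tau)^{1/d}u$ form a Poisson process of unit intensity in $\RR^d$. Hence $Z^{\rm PV}$ has the law of $Z/2$. Apply Theorems \ref{thm:faces} and \ref{thm:tail} with $w=2^dv$, that is, with $\la=2^dv/\kappa_d$.
\end{proof}

For $\al=1$, the polytope $Z$ is the zero cell of a stationary isotropic Poisson hyperplane mosaic. The law of the typical cell of this mosaic is obtained by weighting with $1/V_d$; see \cite[Section 10.4]{SW}. Conditionally on large volume, its density with respect to $\PP_\la$ is therefore proportional to $(w/W)^d$. By Theorem \ref{thm:tail}, this density is bounded and tends to $1$ in probability. The squares of the normalized variables in Theorem \ref{thm:faces} are uniformly integrable. Thus that theorem, and the expansion of $I$, hold for the typical cell as well.

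\section{Proofs of the main results}\label{sec:proofs}

\subsection{Preparations}

\begin{lemma}\label{lem:convex}
{\rm(i)} The function $I$ is convex. In particular, $\beta:=I'(w)$ increases to $1$.

{\rm(ii)} Let $A\subset\Sp$ be measurable and $H>0$. Let $\cH$ and $F$ be bounded functionals of the particles in $A\times[-H,\infty)$ that ignore particles above height $H$. Suppose that, for almost all finite sets of positions, $F$ is Lipschitz and $\cH$ is convex with Lipschitz gradient. Then \eqref{eq:BL} holds under the Gibbs law with energy $\cH$.
\end{lemma}

\begin{proof}
Let $\zeta_T$ be the set of positions of the particles with $\tau\le T$. Under the Poisson law and given $\zeta_T$, the vector $(\tau_i)$ is uniform on a cube. Let $\Psi$ be a bounded functional that ignores particles above a fixed height. Adding a position changes $\EE[\Psi|\zeta_T]$ by $O(1/T)$, and the intensity measure of $\zeta_T$ has mass $O(T)$. The Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP} gives
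\begin{equation}\label{eq:noinfo}
\EE[\Psi|\zeta_T]\to\EE\Psi\quad\text{in }L^2\text{ as }T\to\infty .
\end{equation}

(i) For convex bodies $P_0,P_1$ with the origin in their interiors, define $P_s$ by $h_{P_s}^\al=(1-s)h_{P_0}^\al+sh_{P_1}^\al$. The Brunn--Minkowski--Firey inequality \cite[Section 9.1]{Sch} states that $W(P_s)\ge(1-s)W(P_0)+sW(P_1)$. Let $B$ be a centred ball. If $P_0,P_1$ are the bodies $Z\cap B$ for two vectors $\tau^0,\tau^1$, then $P_s$ is contained in the body for $(1-s)\tau^0+s\tau^1$. So $W(Z\cap B)$ is concave in $\tau$. By the Brunn--Minkowski inequality in the cube, $\PP(W(Z\cap B)\ge w\,|\,\zeta_T)$ is log-concave in $w$. Let $T\to\infty$ and then $B\uparrow\RR^d$. The claim on $\beta$ follows from \eqref{eq:HS}.

(ii) Apply \eqref{eq:BL} conditionally on $\zeta_T$. The conditional mean of $F$ is the ratio of the Poisson expectations $\EE[Fe^{-\cH}|\zeta_T]$ and $\EE[e^{-\cH}|\zeta_T]$. By \eqref{eq:noinfo}, its variance tends to zero.
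\end{proof}

\begin{lemma}\label{lem:level}
For a shape event $E$ and $0<\theta<1$,
\[
|\PP_{(1+\theta)\la}(E)-\PP_{(1-\theta)\la}(E)|\le\theta\sqrt{\EE_\la n}.
\]
If $\theta\le\la^{-1/2}$, then $I(w+\theta w)+I(w-\theta w)-2I(w)\le C$ and
\[
\PP_\la(E)\le C\big(\PP_{(1+\theta)\la}(E)+\PP_{(1-\theta)\la}(E)+e^{-c\la}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:scale}, the law of $(1\pm\theta)^{-1/\al}Z$ under $\PP_{(1\pm\theta)\la}$ has density
$q_\pm=e^{I(w\pm\theta w)-I(w)}(1\pm\theta)^ne^{\mp\theta\Phi}$ with respect to the law of $Z$ under $\PP_\la$. Thus $\sqrt{q_+q_-}=e^{D/2}(1-\theta^2)^{n/2}$, where $D\ge0$ is the second difference of $I$ in the statement. The Hellinger affinity $\EE_\la\sqrt{q_+q_-}$ is therefore at least $1-\theta^2\EE_\la n/2$, which gives the first claim. If $\theta\le\la^{-1/2}$, then $q_++q_-\ge ce^{D/2}$ on $\{n\le C\la\}$. Together with \eqref{eq:crude}, this gives the other two.
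\end{proof}

\subsection{Energy estimates}\label{sec:energy}

Let $1\le H\le\ep_0L^2$, where $\ep_0=\ep_0(d,\al)$ is small, and put $\ep:=H/L^2$. We consider configurations with all heights at least $-H$. From now on $\phi:=\min(\phi_Z,H)$, and $U,\varrho$ refer to this function. Regard $p_0:=H$ as an extra particle with velocity $a_0=0$.

Let $C_i:=\{\phi=p_i\}$. For $i\ne0$ we have $C_i\subset B(x_i,2\sqrt H)$. On this ball, $|\nabla p_i|\le C\sqrt H$ and $\nabla^2p_i={\rm Id}+O(\ep)$. In particular, $\phi$ is $C\sqrt H$-Lipschitz. We identify a velocity $a$ with the function equal to $a_i$ on $C_i$. Let $\Sigma$ be the union of the interfaces $C_i\cap C_j$, with its $(d-2)$-dimensional measure. On such an interface put
\[
\ell:=|\nabla p_i-\nabla p_j|,\qquad e:=(\nabla p_i-\nabla p_j)/\ell,\qquad [a]:=a_j-a_i ,
\]
so that $e$ is the outer unit normal of $C_i$. Define
\[
c_{ij}:=\int_{C_i\cap C_j}\frac1\ell,\qquad \cE(a):=\int_\Sigma\frac{[a]^2}\ell=\sum_{i<j}c_{ij}(a_i-a_j)^2 .
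\]
An interface moves with normal speed $[a]/\ell$, and $\ddot h_i=-\al a_i^2/L^2$ along lines in the $\tau$-coordinates. For a continuous function $b$ and almost all heights, it follows that
\begin{equation}\label{eq:var}
\partial_a\langle b,U\rangle=\int b\varrho a,\qquad
D^2\langle b,U\rangle(a,a')=-\int_\Sigma b\varrho\,\frac{[a][a']}\ell+\frac{d-\al}{L^2}\int b\varrho\,aa' .
\end{equation}
The interfaces are pieces of great subspheres or, if one index is $0$, of spheres around $x_i$. Hence $c_{ij}\le CH^C/|x_i-x_j|$ and, since $d\ge3$, $c_{i0}\le CH^C$. Thus the gradient of $\langle b,U\rangle$ is Lipschitz, with a constant that is integrable over the positions. This justifies the differentiations under expectations below.

Let $\nu^H$ be the Gibbs law on $\Sp\times[-H,\infty)$ with energy
\[
\cH:=-\beta\int U+\frac d{L^2}\|\Pi U\|^2 .
\]
It is rotation invariant and satisfies \eqref{eq:mecke}. Part (ii) of the next lemma adapts a standard estimate for finite volume schemes \cite{EGH}.

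\begin{lemma}\label{lem:energy}
{\rm(i)} For every $x$, $\int_{\Sigma\cap B(x,1)}\ell\le C\sqrt H$.

{\rm(ii)} Let $\mathsf P$ be a rotation invariant Markov kernel on $\Sp$ with mean square displacement at most $t$. Then
\[
\iint(a(x)-a(x'))^2\,\mathsf P(x,dx')\,dx\le C(t+\sqrt{tH})\,\cE(a).
\]
In particular, the same bound holds for $\langle a,(1-e^{t\Delta})a\rangle$.

{\rm(iii)} $D^2\cH(a,a)\ge c\,(\cE(a)+L^{-2}\|a\|^2)$.
\end{lemma}

\begin{proof}
The distributional Hessian of $\phi$ equals $\nabla^2p_i$ inside $C_i$ and $-\ell\,e\otimes e$ on $\Sigma$. As matrix-valued measures, therefore,
\begin{equation}\label{eq:hess}
\ell\,e\otimes e\,|_\Sigma\le(1+C\ep)\,{\rm Id}\,dx-\nabla^2\phi .
\end{equation}
Testing the trace against a bump function and integrating by parts gives (i).

(ii) Consider a generic geodesic of length $r$ from $x$ to $x'$. At each crossing with $\Sigma$, let $\gamma$ be the absolute cosine of its angle with $e$. The derivative of $\phi$ along the geodesic drops there by $\ell\gamma$. It is bounded by $C\sqrt H$ and increases at a bounded rate in between. So $\sum\ell\gamma\le C(r+\sqrt H)$, and
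\[
(a(x)-a(x'))^2\le C(r+\sqrt H)\sum_{\rm crossings}\frac{[a]^2}{\ell\gamma}.
\]
Integrate over $x$ and average over the initial direction. The flux of the geodesic flow through $\Sigma$ has density $\gamma$, so the sum integrates to $r\cE(a)$. Finally average over $r$.

(iii) Let $\Lambda_*/L^2$ be the least eigenvalue of $-\Delta$ on $\ker\Pi$. Thus $\Lambda_*=d-1$ if $\al>1$ and $\Lambda_*=2d$ if $\al=1$, and in both cases $d-\al<\Lambda_*\le2d$. Let $a'$ be the part of $a-\Pi a$ of degree at most $k$, and let $v:=\nabla(-\Delta)^{-1}a'$. Test \eqref{eq:hess} against $v\otimes v$, integrate by parts twice and use $|\phi|\le\ep L^2$. This gives $\int_\Sigma\ell(v\cdot e)^2\le(1+C_k\ep)\|v\|^2$. By the divergence theorem,
\[
\|a'\|^4=\Big(\int_\Sigma[a]\,v\cdot e\Big)^2\le(1+C_k\ep)\,\cE(a)\,\frac{L^2}{\Lambda_*}\|a'\|^2 .
\]
By (ii) with $t=L^2/k^2$, the part of $a$ of degree above $k$ has squared norm at most $CL^2\cE(a)/k$. Given $\delta>0$, we choose first $k$ and then $\ep_0$, and obtain
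\begin{equation}\label{eq:gap}
\cE(a)+2dL^{-2}\|\Pi a\|^2\ge(\Lambda_*-\delta)L^{-2}\|a\|^2 .
\end{equation}
By \eqref{eq:var}, $D^2\cH(a,a)$ equals the left side of \eqref{eq:gap} minus $(d-\al)L^{-2}\|a\|^2$, up to an error $O(\ep_0+1-\beta)(\cE(a)+L^{-2}\|a\|^2)$. This proves (iii).
\end{proof}

\subsection{Reduction to a thin layer}

\begin{proposition}\label{prop:slab}
Let $\frac12\log^3\la\le H\le2\log^3\la$ and $\nu:=\nu^H$.
\begin{itemize}
\item[\rm(i)] $\nu(\|\phi\|_\infty>H/4)$ is negligible. The laws $\nu^H$ for two such values of $H$ differ by a negligible amount in total variation.
\item[\rm(ii)] Uniformly over shape events $E$, we have $|\PP_\la(E)-\nu(E)|\le K/L$, and $\PP_\la(E)\le C\nu(E)$ up to a negligible term.
\item[\rm(iii)] $0\le1-\beta\le K/L^2$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: a mixture over volume thresholds.} The quantity $\beta\int U_Z-dL^{-2}\|\Pi_0U_Z\|^2$ is a function $\psi(W)$. On the interval $[we^{-\al\ep_0},we^{\al\ep_0}]$, Taylor's formula gives $\frac12\le\psi'\le2$ and
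\[
-Cx^2/\la\le\psi(w+x)-\beta x\le-cx^2/\la .
\]
Let $\Upsilon$ be $e^\psi$ on this interval, zero to its left, and continued as a constant to its right. The probability measure $\MM\propto\Upsilon(W)\PP$ is a mixture of the laws $\PP(\,\cdot\,|W\ge w')$, with mixing measure proportional to $e^{-I(w')}d\Upsilon(w')$.

By convexity, $I(w+x)\ge I(w)+\beta x$. By Lemma \ref{lem:level}, the reverse inequality holds up to an additive constant for $|x|\le w\la^{-1/2}$. So the mixing law has Gaussian tails on the scale $\sqrt\la$, and its density is at least $c/\sqrt\la$ in the latter range. Lemma \ref{lem:level} and $I'\ge\frac12$ now give
\begin{equation}\label{eq:M}
\PP_\la(E)\le C\MM(E)+Ce^{-c\la},\qquad \MM\big(|W-w|>\sqrt\la\log\la\big)\ \text{ is negligible}.
\end{equation}

\emph{Step 2: centring.} Let $\QQ\propto\chi\MM$, where
\[
\chi:=1\{\|\phi_Z\|_\infty\le\ep_0L^2\}\exp\big(-dL^{-2}\|(\Pi-\Pi_0)U_Z\|^2\big)\le1 .
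\]
Put $\delta:=\vartheta+|W/w-1|$. If $\delta\le c$, the conditional mean of $\chi$ given the shape and the volume is
\begin{equation}\label{eq:gauge}
c_\la\big(1+O(\delta+\la^{-1/2})\big),\qquad\text{with a deterministic }c_\la\ge c\la^{-d/2}.
\end{equation}
For $\al>1$ this is clear, with $c_\la=1$. For $\al=1$, let $P$ be $Z/R$ with its centroid moved to the origin. By stationarity, $Z/R=P-z$ with $z$ uniform in $P$. The exponential in $\chi$ is $\exp(-d^2\omega^{-1}\la|\nabla J(z)|^2)$, where $J(z)=\int_P|X-z|\,dX$. The function $J$ is uniformly convex on $P$, and its minimizer is $O(\delta)$. For $|z|\le\frac12$, its Hessian is a fixed multiple of the identity up to $O(\delta+|z|)$. Laplace's method gives \eqref{eq:gauge}. By \eqref{eq:HS} and \eqref{eq:M}, it follows that $\PP_\la(E)\le C\QQ(E)$ up to a negligible term.

\emph{Step 3: induction on $H$.} Let $\frac12\log^3\la\le H\le\ep_0L^2$ and assume that $\QQ(\|\phi_Z\|_\infty\le H)\ge\frac12$. We show that $\nu^H(\|\phi\|_\infty>H/4)$ is negligible, uniformly in $H$.

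The law $\nu^H$ is proportional to $1\{\phi_Z\ge-H\}e^{-\cH}\PP$. This weight is at most $\Upsilon(W)$, and it equals $\chi\Upsilon(W)$ on $\{\|\phi_Z\|_\infty\le H\}$. By the assumption and \eqref{eq:gauge}, $\nu^H\le C\la^{d/2}\MM$. The function $\phi_Z$ takes the value $\al^{-1}L^2\log(W/w)$ somewhere. By \eqref{eq:M} and $L^2\le\sqrt\la$, this value is $O(\log\la)$ outside a negligible event.

It remains to bound the oscillation of $\phi$. Let $Y_x:=e^{t\Delta}\phi(x)$ with $t=cH$, where $c$ is so small that $|Y_x-\phi(x)|\le H/100$. For $s\ge1$ the heat kernel satisfies $0\le q_s(x,x)-1/(\omega N)\le Cs^{-1}e^{-cs/L^2}$. Since $\partial_aY_x=e^{t\Delta}a(x)$ and $N\ge L^2$, Lemma \ref{lem:energy} gives
\[
|\partial_aY_x|^2\le\frac{2\|a\|^2}{\omega N}+2\langle a,(1-e^{t\Delta})a\rangle\sum_{j\ge2}\Big(q_{jt}(x,x)-\frac1{\omega N}\Big)\le C\log\la\ D^2\cH(a,a).
\]
By Lemma \ref{lem:convex}(ii), the law of $Y_x$ satisfies a Poincar\'e inequality with constant $C\log\la$. Hence \cite{GM}
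\[
\nu^H(|Y_x-\EE Y_x|>H/100)\le C\exp\big(-cH/\sqrt{\log\la}\big).
\]
The mean does not depend on $x$. A union bound over a net of unit mesh shows that the oscillation of $\phi$ is at most $H/10$ outside a negligible event. This proves the claim.

The laws $\nu^H$ and $\QQ$ are proportional on $\{\|\phi_Z\|_\infty\le H\}$. Therefore $\QQ(H/4<\|\phi_Z\|_\infty\le H)$ is negligible. Starting from $H=\ep_0L^2$, we reach every admissible $H$ in $O(\log\la)$ steps. Thus all the laws $\nu^H$ are negligibly close to $\QQ$. This proves (i) and the second part of (ii).

\emph{Step 4: conclusion.} By (i) and \eqref{eq:mecke}, the shape event $\{n\le KN,\ \vartheta\le K/L^2\}$ fails with negligible probability under $\nu$, and hence under $\PP_\la$. With \eqref{eq:crude} we get $\EE_\la n\le KN$. Lemma \ref{lem:level} now gives $|\PP_\la(E)-\MM(E)|\le K/L$, and \eqref{eq:gauge} gives $|\MM(E)-\QQ(E)|\le K/L$. Finally, (iii) follows from \eqref{eq:Iprime} and $\Phi\ge w$.
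\end{proof}

\subsection{Variance estimates}\label{sec:varest}

From now on $H$ and $\nu$ are as in Proposition \ref{prop:slab}, and $\EE$ and $\var$ refer to $\nu$. Put $\sk:=(L^{-2}-\Delta)^{1/2}$. Lemma \ref{lem:energy}(ii) with $t=1$ and the bound $|\varrho-1|\le1/L$ give
\begin{equation}\label{eq:k}
\|\min(1,\sk)(\varrho a)\|^2\le K\big(\cE(a)+L^{-2}\|a\|^2\big).
\end{equation}

Let $\mu:=(\log\la)^{-p}$ with a fixed $p\ge9$. The quantities $K$ below \emph{do not depend on $p$}, although the threshold for $\la$ may. We write $K_\mu$ for those that do.

Let $\sA$ be convolution with a smooth radial probability kernel supported in $B(x,1)$, with derivatives bounded uniformly in $L$. The operator
\[
\Gamma:=\mu\sA^2-2dL^{-2}\Pi
\]
commutes with $\Delta$ and satisfies $0\le\Gamma\le\mu$. Given a configuration with law $\nu$, let $y$ be the Gaussian field with mean $\Gamma U$ and covariance $\Gamma$. Its density with respect to the centred field is $\exp(\langle y,U\rangle-\frac12\langle U,\Gamma U\rangle)$. So the conditional law $\nu_y$ of the configuration given $y$ is the Gibbs law with energy
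\[
\cH_y:=-\langle\beta+y,U\rangle+\frac\mu2\|\sA U\|^2 .
\]
The nonlocal term has cancelled, and $\nu_y$ is a Markov field of range $C\sqrt H$. We write $\EE_y,\var_y,\cov_y$ accordingly.

Call $y$ \emph{good} if $\|y\|_\infty\le\sqrt\mu H$ and $\nu_y(\|\phi\|_\infty>H/4)\le\nu(\|\phi\|_\infty>H/4)^{1/2}$. By Gaussian tail bounds and Markov's inequality, $y$ is good outside a negligible event. With $b:=\beta+y-\mu\sA^2U$, formula \eqref{eq:var} gives
\begin{equation}\label{eq:hessy}
D^2\cH_y(a,a')=\int_\Sigma b\varrho\,\frac{[a][a']}\ell-\frac{d-\al}{L^2}\int b\varrho\,aa'+\mu\langle\sA(\varrho a),\sA(\varrho a')\rangle .
\end{equation}
For good $y$ we have $|b\varrho-\beta|\le C\sqrt\mu H=o(1)$. In particular, $b>0$ and $\nu_y$ satisfies \eqref{eq:mecke}. Moreover, $\|a-\sA a\|^2\le C\sqrt H\cE(a)$ by Lemma \ref{lem:energy}(ii), so that
\begin{equation}\label{eq:coery}
D^2\cH_y(a,a)\ge c\big(\cE(a)+\mu\|a\|^2\big).
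\end{equation}

\begin{lemma}\label{lem:mix}
Let $y$ be good. Let $F,F'$ be bounded functionals of the particles of height at most $H$ in two subsets of $\Sp$ at distance $s$. Then
\[
|\cov_y(F,F')|\le2e^{-s\mu/K}\sqrt{\var_yF\,\var_yF'} .
\]
\end{lemma}

\begin{proof}
Let $F$ depend on the particles with positions in $A$. Call these inner and the others outer. Write $\EE'$, $\var'$, $\cov'$ for conditioning on the outer particles. Their marginal law is Gibbs, with an energy $\bar\cH$. For a velocity $a$ of the outer particles,
\[
\partial_a\EE'F=-\cov'(F,\partial_a\cH_y),\qquad D^2\bar\cH(a,a)=\EE'D^2\cH_y(a,a)-\var'(\partial_a\cH_y).
\]
Lemma \ref{lem:convex}(ii), applied to the inner particles, gives
\begin{equation}\label{eq:inner}
\var'(\partial_a\cH_y)\le\EE'\sup_{a'\ \rm inner}\big(2D^2\cH_y(a,a')-D^2\cH_y(a',a')\big).
\end{equation}
We use this twice. First, by \eqref{eq:coery},
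\[
D^2\bar\cH(a,a)\ge\EE'\inf_{a'\ \rm inner}D^2\cH_y(a-a',a-a')\ge c\mu\,\EE'\|a\|^2 .
\]
Second, only interfaces between an outer and an inner particle contribute to the first term of \eqref{eq:hessy}. By the Cauchy--Schwarz inequality, \eqref{eq:inner} therefore implies
\begin{equation}\label{eq:fisher}
\var'(\partial_a\cH_y)\le C\,\EE'\Big[\sum_{i\ \rm outer}a_i^2\sum_{j\ \rm inner}c_{ij}+\mu\|a\|^2\Big].
\end{equation}
Apply \eqref{eq:mecke} to the sum over $j$. Let $C_i$ be the cell before $j$ is inserted. For fixed $x_j$, the coarea formula bounds the integral of $c_{ij}$ over $h_j$ by the area of $C_i\cap B(x_j,2\sqrt H)$. Hence
\begin{equation}\label{eq:coarea}
\EE'\sum_{j\ \rm inner}c_{ij}\le K\,\EE'\big|\{x\in C_i:{\rm dist}(x,A)\le2\sqrt H\}\big| .
\end{equation}
Thus $\var'(\partial_a\cH_y)\le K\EE'\|a\|^2$, and so $|\partial_a\EE'F|^2\le K\mu^{-1}\var'(F)\,D^2\bar\cH(a,a)$. Lemma \ref{lem:convex}(ii), now applied to the outer particles, gives $\var_y\EE'F\le K\mu^{-1}\EE_y\var'F$. It follows that
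\[
\var_y\EE'F\le(1-\mu/K)\var_yF .
\]
By the Markov property, $\EE'F$ depends only on particles within distance $C\sqrt H$ of $A$. Repeat the argument with this larger set, for $\lfloor s/(C\sqrt H)\rfloor$ steps in all.
\end{proof}

Let $\cD$ be the family of those sets of positions whose functions $p_i$ all equal $\phi(x)$ at a common point $x$ with $\phi(x)<H$. If $\|\phi\|_\infty<H$, the members of $\cD$ with $d-j$ elements correspond to the $j$-faces of $Z$. A \emph{local sum} is a functional $F=\sum_{x\in X}F_x$ such that $X\subset\Sp$ is $1$-separated, $|F_x|\le K$, and $F_x$ depends only on the members of $\cD$ contained in $B(x,K)$. Later quantities $K$ may depend on these two. The next lemma is the central estimate.

\begin{lemma}\label{lem:ward}
Let $F$ be a local sum, let $y$ be good and put $c_y(x):=\cov_y(F,U(x))$. Then
\[
\|c_y\|^2+\mu\|\sk^{-1}c_y\|^2\le K(|X|+\var_yF).
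\]
\end{lemma}

\begin{proof}
By duality, it suffices to show that for $u\in L^2(\Sp)$,
\begin{equation}\label{eq:dual}
|\cov_y(F,\langle u,U\rangle)|\le K(|X|+\var_yF)^{1/2}\,\|\min(1,\sk/\sqrt\mu)u\| .
\end{equation}
Let $\mathcal B$ be the span of the eigenfunctions of $-\Delta$ with eigenvalue at most $1$. If $u\perp\mathcal B$, then $|\partial_a\langle u,U\rangle|\le\|u\|\,\|\min(1,\sk)(\varrho a)\|$. By \eqref{eq:k}, \eqref{eq:coery} and \eqref{eq:BL}, we get $\var_y\langle u,U\rangle\le K\|u\|^2$, and \eqref{eq:dual} follows.

Now let $u\in\mathcal B$ and put
\[
f:=(-\beta\Delta+\mu)^{-1}u,\qquad \mathcal N:=\|\sk^2f\|+\sqrt\mu\,\|\sk f\|\le C\|\min(1,\sk/\sqrt\mu)u\| .
\]
Write $\varphi^*(x)$ for the supremum of $|\varphi|$ over $B(x,K)$. The Sobolev inequality on unit balls, the elliptic estimate $\|\nabla^if\|\le C_i\|\sk^if\|$ and $f\in\mathcal B$ give $\|(\nabla^if)^*\|\le K\|\sk^if\|$ for $i=0,1,2$. In particular,
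\[
\delta_f:=(\nabla^2f)^*+L^{-2}\big((\nabla f)^*+f^*\big)\qquad\text{satisfies}\qquad\|\delta_f\|\le K\|\sk^2f\| .
\]
Let $\eta_s$ be the configuration obtained by replacing each $\tau_i$ by $\tau_i+sNf(x_i)$. Its velocity is $\hat f_i=f(x_i)e^{-\al h_i/L^2}$. Put $S:=\partial_{\hat f}\cH_y$. We prove
\begin{equation}\label{eq:two}
\var_y(S-\langle u,U\rangle)\le K\mathcal N^2,\qquad |\cov_y(F,S)|\le K|X|^{1/2}\mathcal N ,
\end{equation}
which together imply \eqref{eq:dual}.

\emph{The first bound.} The velocity $\hat f$ is constant in the $\tau$-coordinates. Therefore
\[
\partial_a(S-\langle u,U\rangle)=D^2\cH_y(a,\hat f)-\langle u,\varrho a\rangle .
\]
Suppose that $\|\phi\|_\infty<H$, and let $x\in C_i\cap C_j$. The vector $-\nabla p_i(x)$ is the central projection of $x_i$ to the tangent space at $x$. So $\ell e$ is the difference of the projections of $x_j$ and $x_i$. Also $|h_i-h_j|\le C\sqrt H\ell$, because $p_i(x)=p_j(x)$. Taylor's formula gives
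\[
[\hat f]/\ell=\nabla f(x)\cdot e+O(K\delta_f(x)).
\]
The divergence theorem gives $\int_\Sigma[a]\nabla f\cdot e=-\langle a,\Delta f\rangle$. By Lemma \ref{lem:energy}(i), $\int_\Sigma|[a]\varphi|\le K\cE(a)^{1/2}\|\varphi^*\|$ for every $\varphi$. Hence, for $a'=\hat f$, the first term of \eqref{eq:hessy} is
\[
-\beta\langle a,\Delta f\rangle+O\big(K\mathcal N\cE(a)^{1/2}\big).
\]
Since $\|\varrho\sA^2(\varrho\hat f)-f\|\le K\|\sk f\|$, the third term is $\mu\langle a,f\rangle+O(K\mathcal N\sqrt\mu\|a\|)$. The second term and $\langle u,(\varrho-1)a\rangle$ are also $O(K\mathcal N\sqrt\mu\|a\|)$, because $\|f\|\le L\|\sk f\|$ and $\mu\ge1/L$. The main terms add up to $\langle u,a\rangle$. By \eqref{eq:coery},
\[
|\partial_a(S-\langle u,U\rangle)|^2\le K\mathcal N^2D^2\cH_y(a,a).
\]
On the negligible event $\{\|\phi\|_\infty=H\}$ there may be interfaces with $C_0$. Since $c_{i0}\le K$, the last bound then holds with an extra factor $\la^C(1+n')$, where $n'$ is the number of particles below height $H$. Now \eqref{eq:BL} and \eqref{eq:mecke} give the first bound in \eqref{eq:two}.

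\emph{The second bound.} We first show that, for $x\in X$,
\begin{equation}\label{eq:jump}
\limsup_{s\downarrow0}s^{-1}\,\nu_y\big(\|\phi\|_\infty\le2H/3,\ F_x(\eta_s)\ne F_x(\eta)\big)\le K\delta_f(x).
\end{equation}
The face structure near $x$ can change only at a time $s'\le s$ at which $d+1$ hyperplanes pass through one vertex. Their particles lie in $B(x,K)\times[-H,H]$. Choose coefficients $\gamma_i$ with $\sum\gamma_ix_i=0$ in $\RR^d$ and $\max|\gamma_i|=1$. Then $\sum\gamma_it_i(s')=0$. On the other hand, $t_i(s')=t_i+s't_i\hat f_i/L^2+O(s^2)$, and
\[
t_i\hat f_i/R=f(x)\,t_i/R+\nabla f(x)\cdot x_i+O(K\delta_f(x)).
\]
The first term on the right is a dilation and only multiplies $\sum\gamma_it_i$ by $1+O(s)$. The second is a translation and drops out of the sum. So $|\sum\gamma_it_i/R|\le Ks\delta_f(x)/L^2+O(s^2)$. This confines the height of a particle with $|\gamma_i|=1$ to an interval of length $Ks\delta_f(x)+O(s^2)$. Now \eqref{eq:mecke} with $k=d+1$ proves \eqref{eq:jump}.

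Let $\Theta\in[0,1]$ be a Lipschitz function of $\|\phi_Z\|_\infty/H$ that equals $1$ below $1/3$ and $0$ above $1/2$. Put $\Psi:=(F-\EE_yF)\,\Theta\,e^{-\cH_y}$. The displacement preserves $\sigma(du)\,d\tau$, and $\Psi$ vanishes if a particle is near height $-H$. Thus only the probability that this region is empty changes. For small $s$, under the Poisson law on $\Sp\times[-H,\infty)$, the mean of $\Psi(\eta_s)$ is therefore $e^{s\int f}$ times the mean of $\Psi(\eta)$.

Form the difference quotient, divide by the normalizing constant of $\nu_y$ and let $s\downarrow0$. The change of $e^{-\cH_y}$ contributes $-\cov_y(F,S)$, up to a negligible multiple of $\|f\|$. The change of $\Theta$ and the factor $e^{s\int f}$ contribute negligible multiples of $\|f\|$, because $y$ is good and $F-\EE_yF$ is centred. By \eqref{eq:jump}, the change of $F$ contributes at most $K\sum_{x\in X}\delta_f(x)\le K|X|^{1/2}\|\sk^2f\|$. This proves the second bound in \eqref{eq:two}.
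\end{proof}

\begin{proposition}\label{prop:var}
Every local sum satisfies $\var F\le K|X|$ and $\var(\EE_yF)\le K\mu|X|$.
\end{proposition}

\begin{proof}
The gradient of $G(y):=\EE_yF$ is $c_y$. Its norm is at most $\la^C$ for all $y$, so values of $y$ that are not good contribute only negligible errors. Let $\bar G$ and $\bar c$ be the conditional means of $G$ and $c_y$ given the configuration. The Gaussian Poincar\'e inequality gives $\var G\le\mu\EE\|c_y\|^2+\var\bar G$. By \eqref{eq:k} and Lemma \ref{lem:energy}(iii),
\[
|\partial_a\bar G|^2=\langle\Gamma\bar c,\varrho a\rangle^2\le K\mu^2\big(\|\bar c\|^2+\|\sk^{-1}\bar c\|^2\big)D^2\cH(a,a).
\]
By \eqref{eq:BL}, Jensen's inequality and Lemma \ref{lem:ward},
\begin{equation}\label{eq:G}
\var(\EE_yF)\le K\mu\big(|X|+\EE\var_yF\big).
\end{equation}
Lemma \ref{lem:mix} gives $\var_yF\le K_\mu|X|$ for good $y$. The choice $p=9$ thus proves $\var F\le K|X|$. For general $p$, insert $\EE\var_yF\le\var F$ into \eqref{eq:G}.
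\end{proof}

\subsection{Convergence of local expectations}

In the flat coordinates \eqref{eq:flat}, put $\phi^\flat(\xi):=\min\big(H,\min_i(h_i^\flat+|\xi-z_i|^2/2)\big)$. Let $D_r$ be the centred closed ball of radius $r$ in $\RR^{d-1}$.

\begin{proposition}\label{prop:local}
Let $3\sqrt H\le r\le K$. Let $\Psi$ be a measurable functional of $\phi^\flat|_{D_r}$ with $|\Psi|\le K$ that does not change when a constant is added to its argument. Replace $\la$ by some $\la'\in[\la,2\la]$ and $\al$ by another fixed exponent, keeping $H$ and $\Psi$. Then $\EE\Psi$ changes by at most $\la^{-c}$.
\end{proposition}

\begin{proof}
Let $M$ be a small power of $\la$. We approximate $\EE\Psi$ by a number that depends only on $\Psi$, $r$, $H$ and $M$.

\emph{Step 1: the flat model.} Call a particle inner if $z\in D_M$, and outer otherwise. Given the outer particles, let $\gamma$ be the Gibbs law on $D_M\times[-H,H]$ with unit intensity and energy $-\int_{D_{2M}}\phi^\flat$. By Section \ref{sec:resc} and Proposition \ref{prop:slab}(iii), this energy agrees with $\cH$ up to an additive constant and an error $KM^C/L^2$. The intensities and the height ranges agree to the same precision. By \eqref{eq:mecke}, under both laws there are at most $KM^{d-1}$ inner particles, and none in the symmetric difference of the two ranges, except with probability $KM^C/L^2$. Hence resampling the inner particles according to $\gamma$ changes $\nu$ by at most $1/L$ in total variation. We work with the resampled law.

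Formula \eqref{eq:var}, Lemma \ref{lem:energy}(i), \eqref{eq:BL}, \eqref{eq:fisher} and \eqref{eq:coarea} hold for $\gamma$ with the same proofs, reading $L=\infty$, $b=1$ and $\mu=0$. The Hessian of the energy is now exactly $\cE$.

\emph{Step 2: smoothing.} We use the two-species construction of Widom and Rowlinson \cite{WR}. Given the particles, place a Poisson process of marks with unit intensity in $\{(\xi,s):\xi\in D_{3r},\,-H\le s\le\phi^\flat(\xi)\}$. The density of the marks cancels the factor $\exp\int_{D_{3r}}\phi^\flat$ in $\gamma$. So, given the marks and all other particles, the particles in $D_{2r}\times[-H,H]$ are Poisson with unit intensity on the set of paraboloids that lie above all marks. Resampling them preserves $\gamma$.

For a continuous function $\varphi$ on $D_{3r}$, define $\tilde\Psi(\varphi)$ by the same procedure without height restrictions. That is, place marks everywhere below $\varphi$, take Poisson particles in $D_{2r}\times\RR$ whose paraboloids lie above the marks, and take the mean of $\Psi$ applied to their minimum. Then $\tilde\Psi$ is invariant under adding constants. Coupling the marks gives
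\begin{equation}\label{eq:L1}
|\tilde\Psi(\varphi)-\tilde\Psi(\varphi')|\le K\|\varphi-\varphi'\|_{L^1(D_{3r})} .
\end{equation}
The two procedures give the same function on $D_r$, unless a particle below $-H$ is produced or the new function reaches $H$. If $\phi^\flat\ge-H/3$ on $D_{3r}$, the first event has negligible probability, since a paraboloid at height $h<-H$ lies above all marks with probability at most $e^{-c|h|}$. The second has probability $O(1/L)$ by Proposition \ref{prop:slab}(i). Hence $\EE\Psi=\EE\tilde\Psi(\phi^\flat)+O(K/L)$.

\emph{Step 3: removing the outer particles.} Let $\bar\Psi$ be the average of $\tilde\Psi(\phi^\flat(z+\cdot))$ over $z\in D_{M/2}$. Translating $\phi^\flat$ by $z$ agrees with rotating the configuration, up to a uniform error $KM^C/L^2$. By \eqref{eq:L1} and the rotation invariance of $\nu$, we get $\EE\bar\Psi=\EE\Psi+O(K/L)$.

By \eqref{eq:L1}, the invariance of $\tilde\Psi$, the $L^1$ Poincar\'e inequality on balls and Lemma \ref{lem:energy}(i),
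\[
|\partial_a\bar\Psi|\le KM^{1-d}\int_{\Sigma\cap D_M}|[a]|\le KM^{(1-d)/2}\cE(a)^{1/2}.
\]
So $\var_\gamma\bar\Psi\le KM^{1-d}$, whatever the outer particles are. Raise all outer particles with unit speed for time $3H$, after which they have no effect. The derivative of the $\gamma$-mean of $\bar\Psi$ is minus its covariance with the derivative of the energy. By \eqref{eq:fisher} and \eqref{eq:coarea}, the latter has variance at most $K$ times the area of a $K$-neighbourhood of $\partial D_M$, that is, at most $KM^{d-2}$. The total change is therefore at most $KM^{-1/2}$. The $\gamma$-mean of $\bar\Psi$ without outer particles is the required number.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
Fix real numbers $\theta_0,\dots,\theta_{d-1}$ and define a signed measure on $\Sp$ by
\[
F(B):=\sum_j\frac{\theta_j}{d-j}\sum_{D\in\cD,\ |D|=d-j}|D\cap B|,\qquad F^g:=\int g(x/L)\,F(dx).
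\]
Outside a negligible event, $F^g=\sum_j\theta_jf_j(Z;g)$. By polarization and the Cram\'er--Wold device, it suffices to treat these combinations. Cut $\Sp$ into the $O(N)$ Voronoi cells $Q$ of a maximal $1$-separated set, and write $F^g=\sum_QF^g_Q$. By \eqref{eq:mecke}, truncating the contribution of each cell at a suitable $K$ causes only negligible errors. We do this tacitly, so that $F^g$ and all $F(B)$ are local sums.

\emph{Step 1: the conditional variance.} Let $r$ be a power of $\log\la$, and let $B_x:=B(x,L\arctan(r/L))$, with area $|B|$. In flat coordinates, $B_o$ is $D_r$. Let $y$ be good. By Lemma \ref{lem:mix}, cells at distance more than some $K_\mu$ have negligible covariance under $\nu_y$. For two cells at smaller distance, the set of $x$ for which $B_x$ contains both has area $|B|(1+O(K_\mu/r))$. So has the set for which $B_x$ meets both. Hence
\[
\var_yF^g=\frac1{|B|}\int g(x/L)^2\var_yF(B_x)\,dx+O(K_\mu N/r).
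\]
Put $T:=|B|^{-1}\int g(x/L)^2(F(B_x)-\EE F(B_x))^2dx$. By Proposition \ref{prop:var}, $\var\EE_yF(B_x)\le K\mu|B|$, with $K$ independent of $\mu$ and $r$. Therefore
\[
\EE|\var_yF^g-\EE T|\le K\mu N+K_\mu N/r+\sqrt{\var T}.
\]
The functional $T$ is itself a local sum, so $\var T$ is at most $N$ times a power of $\log\la$. Choosing first $p$ and then $r$ large, we obtain
\begin{equation}\label{eq:final}
\var(\EE_yF^g)+\EE\Big|\var_yF^g-N\,\frac{\var F(B_o)}{|B|}\int g^2d\sigma\Big|\le\frac N{\log^2\la}.
\end{equation}

\emph{Step 2: existence of the limits.} Estimate \eqref{eq:final} remains true for $\la'\in[\la,2\la]$ and a second exponent, with the same $H,\mu,r$. Outside a negligible event, $F(B_o)$ and $F(B_o)^2$ are functionals of $\phi^\flat|_{D_{2r}}$ as in Proposition \ref{prop:local}. By \eqref{eq:flat}, they are the same functionals for both sets of parameters. Consequently, $\EE F(\Sp)/N=\omega\,\EE F(B_o)/|B|$ and $\var F(\Sp)/N$ change by $O(\log^{-2}\la)$. These errors are summable along $\la=2^k$. So both quantities converge to finite limits that do not depend on $\al$. Rotation invariance and \eqref{eq:final} give the corresponding limits for $F^g$.

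\emph{Step 3: asymptotic normality.} We use Stein's argument as in \cite{Bo}. For good $y$, let $X_Q:=(F^g_Q-\EE_yF_Q^g)/\sqrt N$ and $X:=\sum X_Q$. Let $Y_Q$ be the sum of the $X_{Q'}$ within distance $K_\mu$ of $Q$. By Lemma \ref{lem:mix}, $\EE_yX_Qe^{it(X-Y_Q)}$ is negligible. By the same lemma, $\sum X_QY_Q$ has variance at most $K_\mu/N$, and its mean is $\var_yX$ up to a negligible error. For bounded $t$ this gives
\[
\frac d{dt}\EE_ye^{itX}=i\sum_Q\EE_y\big[X_Q(1-e^{-itY_Q})e^{itX}\big]+O(N^{-1})=-t\var_y(X)\,\EE_ye^{itX}+O(K_\mu/\sqrt N).
\]
Hence $\EE_ye^{itX}=\exp(-t^2\var_y(X)/2)+o(1)$, uniformly in good $y$. By \eqref{eq:final}, $(F^g-\EE F^g)/\sqrt N$ is asymptotically normal under $\nu$, with the limiting variance of Step 2.

\emph{Step 4: return to $\PP_\la$.} Convergence in distribution and of the variance implies that $(F^g-\EE F^g)^2/N$ is uniformly integrable under $\nu$. The variables $f_j(Z;g)$ depend only on the shape, and they are at most $Cn^d$ in absolute value. By Proposition \ref{prop:slab}(ii) and \eqref{eq:crude}, both the limit law and the uniform integrability carry over to $\PP_\la$. This proves all the asserted limits.

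\emph{Step 5: positivity.} By Lindel\"of's theorem, among polytopes with given facet normals, one circumscribed about the unit ball minimizes $S^d/V_d^{d-1}$, where $S$ is the surface area. For that polytope the quotient is $d^dV_d$, and
\[
V_d-\kappa_d\ge c\int\min_i|u-u_i|^2\sigma(du)\ge cn^{-2/(d-1)} .
\]
The inequalities of Jensen and Aleksandrov--Fenchel thus give
\[
\Phi\ge\frac\omega\al\big(S(Z)/\omega\big)^{\al/(d-1)}\ge W\big(1+cn^{-2/(d-1)}\big).
\]
By \eqref{eq:Iprime}, $I'\le1$ and Jensen's inequality, $\EE_\la n\ge c\la(\EE_\la n)^{-2/(d-1)}$. Hence $\EE_\la n\ge cN$. Since $f_j(Z)\ge n/d$, every $m_j$ is positive.

Suppose that $v_{jj}=0$. Divide $[\la,2\la]$ into $O(\sqrt N)$ intervals of length at most $c\la/\sqrt N$. By Lemma \ref{lem:level} and $\EE_\la n\le CN$, the laws of $f_j(Z)$ at the two ends of such an interval differ by at most $\frac12$ in total variation. By Chebyshev's inequality, their means differ by $o(\sqrt N)$. Summing gives $\EE_{2\la}f_j(Z)-\EE_\la f_j(Z)=o(N)$, which contradicts $m_j>0$.
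\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
Convexity is Lemma \ref{lem:convex}(i). Consider the shape functional $D:=w(\Phi/W-1)\le\Phi w/W$, and put $\mathfrak h(x):=L^2\log(h_Z(x/L)/R)$. On $\{\|\phi\|_\infty\le H/4\}$, expanding the exponentials gives
\[
D=\int(\mathfrak h-\phi)\,dx+O(KN/L^2),\qquad
\mathfrak h(o)-\phi(o)=\max_{|\xi|\le3\sqrt H}\Big(\phi^\flat(\xi)-\phi^\flat(0)-\frac{|\xi|^2}2\Big)+O(K/L^2).
\]
Proposition \ref{prop:local} applies to the maximum. As in Step 2 above, the $\nu$-mean of $D/N$ on this event converges to a limit that does not depend on $\al$. On the same event $D\le KN$. By Proposition \ref{prop:slab}(ii) and \eqref{eq:crude}, $\EE_\la D/N$ has the same limit.

Since $I'\ge\frac12$, the excess $W-w$ has bounded moments under $\PP_\la$. As $\Phi-w=DW/w+(W-w)$, formula \eqref{eq:Iprime} gives
\[
w(1-I'(w))=\EE_\la n-\EE_\la D+O(1)=\Big(\frac{d-1}{d+1}\,b_d+o(1)\Big)N
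\]
for some $b_d\ge0$ independent of $\al$. Integration yields the expansion of $I$.

To see that $b_d>0$, let $0<\delta<1$. Under $\PP$, all heights exceed $-\delta$ with probability $\exp(-w+(\omega\delta+o(1))N)$. Given this event, $\phi_Z(x)\ge1$ has probability at least $c_0>0$, uniformly in $x$ and $\delta$. So with conditional probability at least $c_0/2$, the set $\{\phi_Z\ge1\}$ covers at least a fraction $c_0/2$ of $\Sp$. For $\delta=c_0/2$ this implies $\int U_Z\ge\int\phi_Z\ge0$, that is, $W\ge w$. Hence $b_d\ge\omega c_0/2$.
\end{proof}

\end{document}
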